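\documentclass{llncs}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\\}

\title{The Clique-Width Dichotomy for Two Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Blanch\'e et al.\ determined the graphs $H$ for which $(H,\overline H)$-free graphs have bounded clique-width. We extend this classification to arbitrary pairs $(H_1,H_2)$. Up to equivalence, five pairs were unresolved: $(K_3,S_{1,2,3})$, $(K_3,P_1+S_{1,1,3})$, $(\mathrm{diamond},P_1+P_5)$, $(\mathrm{diamond},P_1+P_2+P_3)$ and $(\mathrm{gem},P_2+P_3)$. We prove that the clique-width is bounded in all five cases. The proofs share a general obstruction theorem, which we derive from a recent separator lemma of Duron, M\"ahlmann and Toru\'nczyk.
\end{abstract}

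\section{Introduction}\label{s-intro}

A bound on the clique-width of a graph class yields polynomial-time algorithms for a wide range of problems~\cite{CMR}, including {\sc Colouring}~\cite{KR} and {\sc Graph Isomorphism}~\cite{GS}. This has motivated a long series of papers on the clique-width of hereditary classes, surveyed in~\cite{DJP}. If a single induced subgraph $H$ is forbidden, then the clique-width is bounded exactly when $H\ssi P_4$ (see~\cite{DP}, and Section~\ref{s-prelim} for notation). We answer the next question:

\smallskip\noindent
{\it For which pairs $(H_1,H_2)$ do $(H_1,H_2)$-free graphs have bounded clique-width?}

\smallskip\noindent
Two unordered pairs are {\em equivalent} if one can be turned into the other by repeatedly complementing both graphs or exchanging $K_3$ with the paw. Equivalent pairs have the same answer~\cite{DP}.

Building on many earlier results, Dabrowski and Paulusma~\cite{DP} reduced the question to 13 non-equivalent pairs. Dabrowski, Dross and Paulusma~\cite{DDP} settled five of them (for one, see also~\cite{BMM}) and Dabrowski, Lozin and Paulusma~\cite{DLP} settled a sixth. Blanch\'e et al.~\cite{BDJLPZ} proved boundedness for $(2P_1+P_3,\overline{2P_1+P_3})$-free graphs and so obtained a full classification when $H_2=\overline{H_1}$. Bonamy et al.~\cite{BBDJPP} then proved unboundedness for $(\mathrm{gem},P_1+2P_2)$-free graphs, which left five pairs.

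\medskip\noindent
{\bf Our Contribution.} We settle these five pairs in Sections~\ref{s-tri}--\ref{s-gem}.

\begin{theorem}\label{t-tri}
For $H\in\{S_{1,2,3},P_1+S_{1,1,3}\}$, the class of $(K_3,H)$-free graphs has bounded clique-width.
\end{theorem}

\begin{theorem}\label{t-dia}
For $H\in\{P_1+P_5,P_1+P_2+P_3\}$, the class of $(\mathrm{diamond},H)$-free graphs has bounded clique-width.
\end{theorem}

\begin{theorem}\label{t-gem}
The class of $(\mathrm{gem},P_2+P_3)$-free graphs has bounded clique-width.
\end{theorem}

Together with the earlier work, these results remove the hypothesis $H_2=\overline{H_1}$ from the classification in~\cite{BDJLPZ}.

\begin{theorem}\label{t-main}
A class defined by a pair of forbidden induced subgraphs has bounded clique-width if and only if this pair is equivalent to a pair $(H_1,H_2)$ satisfying one of the following:
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
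\item $H_1=K_s$ and $H_2=tP_1$ for some $s,t\geq1$;
\item $H_1\ssi\mathrm{paw}$ and $H_2\ssi K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$;
\item $H_1\ssi\mathrm{diamond}$ and $H_2\ssi P_1+P_2+P_3$ or $P_1+P_5$;
\item $H_1\ssi\mathrm{gem}$ and $H_2\ssi P_1+P_4$, $P_2+P_3$ or $P_5$;
\item $\overline{H_1},H_2\ssi K_{1,3}$;
\item $\overline{H_1},H_2\ssi 2P_1+P_3$.
\end{enumerate}
\end{theorem}

Our proofs are by contradiction and give no explicit bounds. In Section~\ref{s-tool} we show that a finitely defined class of unbounded clique-width contains graphs with two properties: every cut of small rank has a small side, and there are large induced subgraphs of a very regular form. For the second property we rely on a lemma from the preprint of Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT}. For each of the five classes we then narrow down these regular subgraphs, and show that those which remain force a cut of small rank with two large sides.

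\medskip\noindent
{\bf Structural Consequences.} Comparing Theorem~\ref{t-main} with the classification for bipartite graphs~\cite{DPbip} shows that, for every graph $H$, the $(K_3,H)$-free graphs have bounded clique-width if and only if the $H$-free bipartite graphs do. In particular, Lozin's boundedness theorem for $S_{1,2,3}$-free bipartite graphs~\cite{Lo} extends to triangle-free graphs.

\medskip\noindent
{\bf Algorithmic Consequences.} {\sc Colouring} and {\sc Graph Isomorphism} are polynomial-time solvable on the five classes and on all classes equivalent to them. This covers ten of the twelve classes in the question on {\sc Colouring} posed as Open Problem~2 in the 2017 version of~\cite{BDJLPZ}. The other two have unbounded clique-width~\cite{BBDJPP}.

\medskip\noindent
{\bf Future Work.} It would be useful to have explicit bounds in Theorems~\ref{t-tri}--\ref{t-gem}. We also leave open the classification of $(H,\overline H,\mathrm{bull})$-free graphs asked for in~\cite{BDJLPZ}, to which the results of Section~\ref{s-tool} can be applied.

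\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. We write $H\ssi G$, and say that $G$ {\em contains} $H$, if $H$ is isomorphic to an induced subgraph of $G$; otherwise $G$ is {\em $H$-free}. Disjoint union is denoted by $+$ and the complement of $G$ by $\overline G$. The path and the complete graph on $n$ vertices are $P_n$ and $K_n$. The {\em paw}, {\em diamond} and {\em gem} are obtained by adding a dominating vertex to $P_1+P_2$, $P_3$ and $P_4$, respectively. The tree $S_{h,i,j}$ consists of a {\em centre} with three pendant paths, its {\em arms}, on $h$, $i$ and $j$ vertices. We list its vertices as (centre; arm; arm; arm).

A vertex is {\em complete} or {\em anti-complete} to a set not containing it if it is adjacent to all or to none of the set, respectively. Otherwise it {\em distinguishes} the set. The {\em bipartite complement} of a graph with a given bipartition is obtained by exchanging edges and non-edges between the two parts. We write $\widetilde P_n$ for the bipartite complement of $P_n$. The following facts are checked by inspection.

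\begin{enumerate}[\bf F{a}ct 1.]
\item The graph $S_{1,2,3}$ contains $P_1+P_5$, $P_1+P_2+P_3$ and $S_{1,1,3}$.
\item The graphs $P_7$ and $S_{1,2,3}$ are isomorphic to their bipartite complements. So is $P_1+S_{1,1,3}$, if its parts have sizes $2$ and $5$.
\item If we add to $S_{1,2,3}$ a non-adjacent twin of the last vertex of its shortest or its longest arm, then the resulting graph contains $P_1+S_{1,1,3}$.
\end{enumerate}

\subsection{Clique-Width and Cut-Rank}

The {\em clique-width} of a graph is the least number of labels with which it can be built from single labelled vertices by taking disjoint unions, adding all edges between two different labels, and relabelling. We only access this parameter through Lemma~\ref{l-os} below.

The {\em rank between} disjoint sets $X,Y\subseteq V(G)$ is the rank over $\mathbb F_2$ of their adjacency matrix. The {\em cut-rank} $\rho(X)$ is the rank between $X$ and $V(G)\setminus X$. The function $\rho$ is symmetric and submodular~\cite{OS}. A set $W$ is {\em well-linked} if $\rho(Z)\geq\min\{|W\cap Z|,|W\setminus Z|\}$ for every $Z\subseteq V(G)$.

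\begin{lemma}[{\cite[Theorem 5.2 and Proposition 6.3]{OS}}]\label{l-os}
The graphs in a class of unbounded clique-width have arbitrarily large well-linked sets.
\end{lemma}

An {\em $(m,r)$-pattern}~\cite{BC,DMT} is a graph on $\{1,\ldots,m\}\times\{1,\ldots,r\}$ with the following properties, where the $j$th {\em layer} consists of the vertices $(i,j)$. Every layer is a clique or an independent set. Non-consecutive layers are complete or anti-complete to each other. For every $j<r$ there is a relation $\triangleleft_j\in\{=,\neq,<,\leq,>,\geq\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ exactly when $i\triangleleft_j i'$. A class is {\em pattern-free} if, for some $m$ and $r$, none of its graphs contains an $(m,r)$-pattern.

\begin{lemma}[{\cite[Separator Lemma]{DMT}}]\label{l-sep}
For every pattern-free class $\cal C$ there are a constant $k$ and a function $f$ such that the following holds. If $G\in\cal C$ and $W\subseteq V(G)$ has size at least $f(M)$, then $V(G)$ has a partition $V_1,\ldots,V_M$ such that $W$ meets every part and, for every $i$, the rank between $V_{<i}=\bigcup_{j<i}V_j$ and $V_{>i}=\bigcup_{j>i}V_j$ is at most $k$.
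\end{lemma}

It is asked in~\cite{DMT} whether pattern-free classes have bounded clique-width. We avoid this question by working with a larger family of obstructions.

\section{Robust Classes and Schemes}\label{s-tool}

A class $\cal C$, not necessarily hereditary, is {\em robust} if there is a function $\gamma$ such that $\min\{|X|,|V(G)\setminus X|\}\leq\gamma(c)$ whenever $G\in\cal C$ and $\rho(X)\leq c$. The next proof adapts protrusion replacement~\cite{BFLPST} and uses a variant of the titanic sets of Robertson and Seymour (see~\cite{HO}).

\begin{lemma}\label{l-robust}
Let $\cal G$ be a class of unbounded clique-width defined by finitely many forbidden induced subgraphs. Then $\cal G$ has a robust subclass whose graphs have arbitrarily large well-linked sets.
\end{lemma}

\begin{proof}
Let $h\geq1$ bound the orders of the forbidden graphs. For each $n$, use Lemma~\ref{l-os} to choose a smallest graph in $\cal G$ with a well-linked set of size at least $n$. We show that the chosen graphs form a robust class.

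Let $G$ be one of them, with well-linked set $W$, and suppose $\rho(X)\leq c$. Replacing $X$ by its complement if necessary, we have $|X\cap W|\leq c$, so $\rho(X\setminus W)\leq2c$. Call a set {\em solid} if it cannot be partitioned into two sets of strictly smaller cut-rank. By splitting repeatedly and keeping the larger part, we find a solid set $Y\subseteq X\setminus W$ with $d=\rho(Y)\leq2c$ and $|Y|\geq(|X|-c)/4^c$. It suffices to bound $|Y|$ in terms of $d$ and $h$.

There are maps $\phi:Y\to\mathbb F_2^d$ and $\psi:V(G)\setminus Y\to\mathbb F_2^d$, both with spanning images, such that $y\in Y$ is adjacent to $v\notin Y$ exactly when $\phi(y)\cdot\psi(v)=1$. We call $(G[Y],\phi)$ a {\em piece}. For $Y_1\subseteq Y$, the number $\rho(Y_1)$ is the rank of the adjacency matrix between $Y_1$ and $Y\setminus Y_1$ with $\phi(y)$ appended to each row $y$. Hence being solid is a property of the piece alone. The {\em profile} of a piece is the set of isomorphism types of its $\phi$-labelled induced subgraphs on at most $h$ vertices.

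Replace our piece by a smallest solid piece with the same profile, attaching it by means of $\psi$. Let $Y'$ be its vertex set and let $G'$ be the new graph. As there are finitely many profiles, $|Y'|$ is bounded in terms of $d$ and $h$. Every graph on at most $h$ vertices contained in $G'$ is contained in $G$, so $G'\in\cal G$.

Let $Z\subseteq V(G')$. Since $Y'$ is solid, after replacing $Z$ by its complement if necessary we have $\rho(Y'\cap Z)\geq\rho(Y')$. Submodularity gives $\rho(Z)\geq\rho(Z\cup Y')$. The same labels occur in $Y$ and $Y'$, so $\rho(Z\cup Y')$ equals the cut-rank of $(Z\setminus Y')\cup Y$ in $G$. This is at least $\min\{|W\cap Z|,|W\setminus Z|\}$. Thus $W$ is well-linked in $G'$, and the choice of $G$ gives $|Y|\leq|Y'|$.\qed
\end{proof}

A {\em scheme} is a function $F:\mathbb Z^2\to\{0,1\}$. We refer to integers as {\em letters}. A {\em string} is a finite sequence of letters in which some pairs of successive entries are {\em tied}; a pair may be tied only if its letters are $a$ and $a+1$, in this order. We put maximal tied runs in square brackets. For example, $0\,[12]\,[012]$ has six entries and three ties.

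Given a scheme $F$, we regard a string as a graph on its entries. An entry with letter $a$ is adjacent to a later entry with letter $b$ if and only if $F(a,b)=1$, except that this rule is reversed for tied pairs. A class {\em admits} $F$ if every string is contained in some graph of the class. Strings without ties are Petkov\v sek's letter graphs~\cite{Pe}. Reversing adjacency along a path is a familiar way of building labelled antichains; see~\cite{BEV,DL}.

\begin{lemma}\label{l-scheme}
If the graphs in a class $\cal C$ have arbitrarily large well-linked sets, then $\cal C$ admits a scheme.
\end{lemma}

\begin{proof}
Let $\sigma_{m,r}$ consist of $m$ successive copies of $[1\,2\cdots r]$. It contains every string with at most $m$ entries and letters in $\{1,\ldots,r\}$. We show that for all $m,r$ some graph in $\cal C$ contains $\sigma_{m,r}$ for some $F:\{1,\ldots,r\}^2\to\{0,1\}$. This suffices: for fixed $r$, one of the finitely many functions then works for all $m$, and after shifting the letters K\H{o}nig's lemma gives a scheme.

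First suppose that $\cal C$ is not pattern-free, and take an $(mr,r)$-pattern. Let $o_j$ be the number of relations among $\triangleleft_1,\ldots,\triangleleft_{j-1}$ that are neither $=$ nor $\neq$. Let $F(a,b)$ record the adjacency of $(i,a)$ and $(i',b)$ for $i<i'$. Then the vertices $(sr-o_j,j)$, for $1\leq s\leq m$ and $1\leq j\leq r$, induce $\sigma_{m,r}$.

Now suppose that $\cal C$ is pattern-free. Apply Lemma~\ref{l-sep} to a well-linked set $W$, with $M$ sufficiently large, and put $q=2^k$. For each $i$, the vertices of $V_{<i}$ have at most $q$ different neighbourhoods in $V_{>i}$. Number these by a map $\lambda_i:V_{<i}\to\{1,\ldots,q\}$, and define $\mu_i:V_{>i}\to\{1,\ldots,q\}$ symmetrically. For $i<j$ there is a $q\times q$ binary matrix $A_{ij}$ such that the adjacency of $x\in V_{<i}$ and $y\in V_{>j}$ is $A_{ij}(\lambda_i(x),\mu_j(y))$. By Ramsey's theorem, there are indices $i_0<\cdots<i_n$, with $n$ as large as we wish, for which all these matrices are equal to one matrix $A$.

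Let $Q_0=V_{<i_0}$, let $Q_p=V_{<i_p}\setminus V_{<i_{p-1}}$ for $1\leq p\leq n$, and let $Q_{n+1}$ consist of the remaining vertices. Each of $Q_1,\ldots,Q_{n+1}$ meets $W$. For $v\in Q_p$ put $\lambda(v)=\lambda_{i_p}(v)$ and $\mu(v)=\mu_{i_{p-2}}(v)$, using the value $1$ when the index does not exist. For distinct vertices, draw an arc from $x$ to $y$ if their adjacency differs from $A(\lambda(x),\mu(y))$. There is no arc from $Q_p$ to $Q_{p'}$ when $p'\geq p+3$.

Let $Z$ be the set of vertices reachable from $Q_0\cup\cdots\cup Q_{q+1}$. No arc leaves $Z$, so $\rho(Z)\leq q$. Since $|W\cap Z|>q$, we have $|W\setminus Z|\leq q$. Thus $Z$ meets some $Q_p$ with $p>n-q$. A shortest directed path witnessing this has at least $(n-2q)/2$ arcs. The only forward arcs between its vertices are those of the path.

Cut the path into segments of $r+1$ vertices and discard the last vertex of each. For large $n$, some $m$ segments have the same sequence of values $(\lambda,\mu)$, say $(\ell_1,m_1),\ldots,(\ell_r,m_r)$. They induce $\sigma_{m,r}$ for $F(a,b)=A(\ell_a,m_b)$.\qed
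\end{proof}

Lemmas~\ref{l-robust} and~\ref{l-scheme} give our main tool.

\begin{theorem}\label{t-tool}
If a class defined by finitely many forbidden induced subgraphs has unbounded clique-width, then it has a robust subclass that admits a scheme.
\end{theorem}

We use the following conventions for a scheme $F$. Put
$$f_a=F(a,a+1),\qquad g_a=F(a+1,a),\qquad d_a=f_a+g_a.$$
A letter $a$ is {\em looped} if $F(a,a)=1$. The {\em lines} of a letter $j$ are its {\em row} $F(j,\cdot)$ and its {\em column} $F(\cdot,j)$. For a line $u$ of $j$, we can add to any string a {\em $u$-vertex}, adjacent to exactly those entries whose letter $a$ has $u(a)=1$. To do so we put an untied $j$ at the beginning or the end. By tying them or not, we may choose freely whether successive entries $a,a+1$ are adjacent.

Shifting the letters does not change the set of graphs defined by $F$. Nor does {\em reversal}, which replaces $F(a,b)$ by $F(-b,-a)$. Reversal exchanges rows with columns and reflects each of the sequences $(f_a)$ and $(g_a)$. Thus a claim about specific letters also holds after a shift or a reversal.

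\section{The Proof of Theorem~\ref{t-tri}}\label{s-tri}

We prove two lemmas, which we will use again in later sections. A scheme is {\em plain} if $F(a,a)=F(a,a+2)=0$ for all $a$, and no line has value $1$ at two consecutive letters.

\begin{lemma}\label{l-plain}
Let $H\in\{S_{1,2,3},P_1+S_{1,1,3}\}$ and let $F$ be a plain scheme all of whose strings are $H$-free. Then $[1\,2\cdots n]$ is $P_n$ for all $n$, or it is $\widetilde P_n$ for all $n$.
\end{lemma}

\begin{proof}
Call a string {\em bad} if it is an $S_{1,2,3}$ in which the shortest or the longest arm ends in an untied entry. Repeating this entry adds a non-adjacent twin. By Fact~3, there are no bad strings for either choice of $H$.

\clm{1}{$F(2,0)=0$.}
Otherwise row $2$ and column $0$ show that $g_0=g_1=0$. By reversal, we may assume that $(f_0,f_1)$ is $(0,0)$, $(1,0)$ or $(1,1)$. Then, respectively,
$$[012]\,0\,[012],\qquad 0\,1\,[12]\,[012],\qquad 0\,2\,[012]\,2\,0$$
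is bad, with its third, first or last entry as centre. This proves the claim. In particular, strings on four consecutive letters are bipartite, with parts given by parity.

\clm{2}{If a line $u$ has $u(0)>u(2)$, then $d_0>d_1$. If moreover $H=P_1+S_{1,1,3}$, then $d_0=2$ and $d_1=0$.}
We use the letters $0,1,2$ and a $u$-vertex $z$. Note that $z$ is adjacent to precisely the entries with letter $0$.

First let $H=P_1+S_{1,1,3}$, and use a single entry $y$ with letter $1$. We can give $y$ both a neighbour and a non-neighbour with each of the letters $0$ and $2$. If $d_0\leq1$, we can add a second non-neighbour with letter $0$, and obtain $H$ with centre $z$. If $d_1\geq1$, we can instead add a second neighbour with letter $2$, and obtain $H$ with centre $y$.

Now let $H=S_{1,2,3}$ and suppose $d_0\leq d_1$. In each case below, the given string together with $z$ is $H$:
$$\begin{array}{ll@{\qquad}ll}
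d_0=0:&0\,[01]\,[012],& d_0=d_1=f_0=g_1=1:&2\,1\,2\,0\,1\,0,\\
d_1=2:&[012]\,[12]\,2,& d_0=d_1=f_0=f_1=1:&1\,2\,1\,0\,1\,2.
\end{array}$$
In the two remaining cases $d_0=d_1=g_0=1$, and we read one of the two untied strings backwards. This proves the claim.

\medskip\noindent
By Claim~2 and reversal, every line $u$ satisfies
\begin{equation}\label{e-mono}
d_a\leq d_{a+1}\Rightarrow u(a)\leq u(a+2),\qquad d_a\geq d_{a+1}\Rightarrow u(a)\geq u(a+2).
\end{equation}

\clm{3}{If $d_1=0<d_0$, then $d_0=d_2=1$, $f_0\neq f_2$ and $F(0,3)=1$. If $H=S_{1,2,3}$ and $d_1=2>d_0$, then $d_0=d_2=1$, $f_0\neq f_2$ and $F(0,3)=0$.}
Suppose $d_1=0<d_0$. Applying~(\ref{e-mono}) to row $0$ and column $3$ gives $F(0,3)\geq f_0,f_2$. Each of the following strings is bad, with the entry $0$ as centre.
\begin{itemize}
\item If $g_0=1$ and $f_2=0$, take $1\,[12]\,0\,[123]$. If necessary, tie the $0$ to the next entry, so that it is adjacent to exactly one of that entry and the $3$.
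\item If $f_0=f_2=1$, take $[012]\,[123]\,1$.
\item If $f_0=1$ and $d_2=0$, take $[0123]\,[12]\,1$.
\end{itemize}
The reversal of the first case excludes $g_2=1$ and $f_0=0$. Hence $(f_0,g_0,f_2,g_2)$ is $(1,0,0,1)$ or $(0,1,1,0)$, which proves the first statement. If $d_1=2$, then~(\ref{e-mono}) gives $F(0,3)\leq f_0,f_2$. By Fact~2, the second statement follows from the same argument applied to the bipartite complements of these strings.

\clm{4}{The sequence $(d_a)$ is constant.}
First let $H=P_1+S_{1,1,3}$. If the claim fails, we may assume that $d_0>d_1$. Then $g_0>f_1$ or $f_0>g_1$, so a line of $1$ has $u(0)>u(2)$. Claims~2 and~3 now contradict each other.

Now let $H=S_{1,2,3}$, and suppose that the sequence is not constant and has a term equal to $0$. By Claim~3, shifting and reversal, we may assume that $d_3=0$, $d_2=1$, $f_2=0$ and $F(2,5)=1$. If $d_1=2$, then $1\,2\,3\,[1234]$ or $3\,[12]\,2\,[34]\,4$ is $H$, according as $F(1,4)$ is $0$ or $1$. Hence $d_1\leq1$.

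By~(\ref{e-mono}), every line satisfies $u(1)\leq u(3)\leq u(5)$ and $u(4)\leq u(2)$. Therefore $F(2,1)=F(1,4)=F(0,4)=0$ and $F(0,3)\leq F(0,5)$. Also $F(1,5)=0$, since $F$ is plain. Denote the entries of $2\,0\,1\,2\,3\,4\,5$ by $z,v_0,\ldots,v_5$. We may choose the adjacency of every pair $v_iv_{i+1}$. The other edges are $zv_5$, $v_2v_5$ and possibly $v_0v_3$ and $v_0v_5$. According as $(F(0,3),F(0,5))$ is $(0,0)$, $(0,1)$ or $(1,1)$, we obtain $H$ as
$$(v_5;z;v_4v_3;v_2v_1v_0),\quad (v_5;z;v_0v_1;v_2v_3v_4)\quad\mbox{or}\quad(v_5;z;v_2v_1;v_0v_3v_4).$$

Finally, suppose that the sequence is not constant and has no term equal to $0$. By Claim~3, we may assume that $d_3=2$, $d_2=1$, $f_2=1$ and $F(2,5)=0$. Now every line satisfies $u(1)\geq u(3)\geq u(5)$. Hence $F(2,1)=F(1,4)=1$, $F(1,5)=0$ and $F(0,3)\geq F(0,5)$. Also $F(0,4)=0$, since $F$ is plain. The same string is therefore bipartite, and its bipartite complement is as in the previous paragraph. By Fact~2, this proves the claim.

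\medskip\noindent
By Claim~4 and~(\ref{e-mono}), $F(a,b)$ depends only on the parities of $a$ and $b$, and it is $0$ when they agree. If $d_0$ is $0$ or $2$, we are done. Otherwise we may assume that $F(a,b)=1$ exactly when $a$ is odd and $b$ is even. Then $0\,[1234567]$ has the edges $14,16,23,36,45,67$. This is $P_1+S_{1,2,3}$, which contains $H$.\qed
\end{proof}

\begin{lemma}\label{l-path}
Let $H\in\{S_{1,2,3},P_1+S_{1,1,3}\}$, let $n\geq100$ and let $R\in\{P_{3n},\widetilde P_{3n}\}$. Suppose that $G$ is $H$-free and contains $R$, and that no edge of an induced copy of $R$ lies in a triangle. Then $G$ has a set $X$ with $\rho(X)\leq4$ and $|X|,|V(G)\setminus X|\geq n$.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_{3n}$ be any induced copy of $R$, in its natural order. A {\em clone} of $p_j$ is a vertex with the same neighbours in this copy as $p_j$; we include $p_j$ itself.

\clm{1}{If a vertex $x$ outside the copy distinguishes $\{p_i,p_{i+2}\}$, where $50\leq i\leq3n-50$, then $x$ is a clone of some $p_j$.}
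We shift the indices freely in this proof. Suppose that $R=\widetilde P_{3n}$ and that $x$ has neighbours of both parities. Any two such neighbours are consecutive, so all neighbours of $x$ lie close to $p_i$. Let $p_0$ be the last one. Then $(p_5;p_2;p_0x;p_8p_1p_4)$ is an $S_{1,2,3}$, and $(p_1;p_4;p_6;p_8p_5p_2)$ together with $x$ is a $P_1+S_{1,1,3}$, a contradiction.

So if $R=\widetilde P_{3n}$, then the copy together with $x$ is bipartite, and we pass to its bipartite complement. The copies of $H$ found below then have the bipartition required by Fact~2. We may thus assume that $R$ is a path on which $x$ has no two consecutive neighbours. By symmetry, let $x$ be adjacent to $p_0$ and non-adjacent to $p_2$.

Suppose $x$ has at least eight neighbours on the path. Then it has neighbours $p_j,p_k$ that are not ends of the path, with $j,k\notin\{-2,\ldots,4\}$ and $|j-k|\geq4$. Now $(x;p_j;p_kp_{k+1};p_0p_1p_2)$ is an $S_{1,2,3}$, and $(p_j;p_{j-1};p_{j+1};xp_kp_{k+1})$ together with $p_1$ is a $P_1+S_{1,1,3}$.

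Hence $x$ has at most seven neighbours. Moving at most 30 places along the path, we find a neighbour that is followed by five non-neighbours; rename it $p_0$. Then $(p_0;x;p_{-1};p_1p_2p_3)$ together with $p_5$ is a $P_1+S_{1,1,3}$, so $H=S_{1,2,3}$. To avoid $(p_0;x;p_{-1}p_{-2};p_1p_2p_3)$, the vertex $x$ must be adjacent to $p_{-2}$. A third neighbour $p_j$ would give $(p_0;p_{-1};xp_j;p_1p_2p_3)$. Thus $x$ is a clone of $p_{-1}$, which proves the claim.

\medskip\noindent
Let $X$ consist of all clones of $p_{n+1},\ldots,p_{2n}$. Suppose that $y\notin X$ distinguishes $\{p_i,z\}$, where $n<i\leq2n$ and $z$ is a clone of $p_i$. Replacing $p_i$ by $z$ gives a second copy of $R$, and $y$ lies in neither copy. The adjacency sequences of $y$ along the two copies differ only in place $i$. By Claim~1, one of them is the sequence of a clone, so it is a $2$-periodic sequence altered in exactly two places, both near $i$. The other is then altered in one or three places near $i$. This contradicts Claim~1.

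So every clone in $X$ of a vertex $p_i$ has the same neighbours outside $X$ as $p_i$. Moreover, if $n+2\leq i\leq2n-3$, then by Claim~1 only clones of $p_{i-1}$ and $p_{i+3}$ distinguish $\{p_i,p_{i+2}\}$, and these lie in $X$. Hence the vertices of $X$ have at most four different neighbourhoods outside $X$.\qed
\end{proof}

\noindent{\bf Theorem~\ref{t-tri} (restated).}
{\it For $H\in\{S_{1,2,3},P_1+S_{1,1,3}\}$, the class of $(K_3,H)$-free graphs has bounded clique-width.}

\begin{proof}
Otherwise, by Theorem~\ref{t-tool}, a robust subclass admits a scheme. Its strings are triangle-free, so it is plain. Lemmas~\ref{l-plain} and~\ref{l-path} now contradict robustness.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-dia}}\label{s-dia}

Diamond-free schemes lead to one further family of graphs, which we treat first. Let $T_n$ have vertices $t^i_c$ for $1\leq i\leq n$ and $c\in\mathbb Z_3$, and edges $t^i_ct^j_{c+1}$ for all $i\leq j$. We call $i$ the {\em index} and $c$ the {\em colour} of $t^i_c$. The vertices of index $i$ form a triangle $T^i$. Three-coloured independent triples, which we exclude below, also play a role in~\cite{DDP}.

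\begin{lemma}\label{l-triangles}
Let $H\in\{P_1+P_5,P_1+P_2+P_3\}$ and let $\cal C$ be a robust class of $(\mathrm{diamond},H)$-free graphs. Then, for some $n$, every graph in $\cal C$ is $T_n$-free.
\end{lemma}

\begin{proof}
Suppose that $G\in\cal C$ contains $T_n$, where $n=5N$ and $N$ is sufficiently large. Six vertices of $T_n$ with increasing indices and with colours
\begin{equation}\label{e-six}
c+1,\ c-1,\ c+1,\ c,\ c-1,\ c-1
\end{equation}
induce a graph containing both $P_5$ and $P_2+P_3$. Every other vertex therefore has a neighbour among them. Since $G$ is diamond-free, every neighbourhood induces a $P_3$-free graph. We say that a vertex {\em sees $c$ at $i$} if its only neighbour in $T^i$ is $t^i_c$.

\clm{1}{Every vertex $z$ can be given a colour $c$ and a position $\pi(z)$ so that, for $30\leq i\leq n-30$, it sees $c-1$ at $i$ if $i\leq\pi(z)-20$, and sees $c+1$ at $i$ if $i\geq\pi(z)+20$.}
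For a vertex of $T_n$, use its colour and index. Any other vertex $z$ has a neighbour in every six consecutive triangles. So it has two neighbours of the same colour $e$ and of index at most 24. Consequently it has no neighbour of colour $e+1$ and index greater than 24.

Let $p'$ and $p$ be the indices of its first and second neighbours of colour $e-1$, taking $n+1$ when such a neighbour does not exist. Among its neighbours of colour $e$, none has index at least $p$, and at most one has index at least $p'$. It follows that $p\leq\max\{p',24\}+12$. So, among the indices greater than 24, all neighbours before $p-12$ have colour $e$ and all neighbours after $p$ have colour $e-1$. By~(\ref{e-six}), the claim holds with $c=e+1$ and $\pi(z)=p$.

\medskip\noindent
Let $M$ be the set of vertices with position in $[N,4N]$. Call a vertex {\em inner} if its position is in $[N+50,4N-50]$. Two vertices of $M$ with the same colour have two non-adjacent common neighbours. So the colour classes of $M$ are independent.

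\clm{2}{Let $x\in M$ have colour $c$, and let $|\pi(v)-\pi(x)|\geq50$. Then $v$ is adjacent to $x$ if and only if $v$ sees $c$ at $\pi(x)$.}
The vertex $v$ sees the same colour $e$ at all indices within 30 of $\pi(x)$. If $e\neq c$, then $v$ and $x$ have two common neighbours of colour $e$ in $T_n$, so they are non-adjacent. If $e=c$, use $x$ as the fourth vertex in~(\ref{e-six}), taking the others at distance between 20 and 30 from $\pi(x)$. Then $x$ is the only possible neighbour of $v$ among the six. This proves the claim.

In particular, the inner neighbours of a vertex outside $M$ are precisely the inner vertices of one colour.

\clm{3}{Three vertices of $M$ with distinct colours are not independent.}
Suppose that $x_0,x_1,x_2$ are independent, where $x_c$ has colour $c$. Then
$$(t_0^{n-30};\ x_2;\ t_2^{31}x_0;\ t_2^{n-31}x_1t_0^{30})$$
is an $S_{1,2,3}$, contrary to Fact~1.

\clm{4}{Let $\{x_iy_i\mid i\in I\}$ be an induced matching between two colour classes of $M$, such that each $x_iy_i$ lies in a triangle $x_iy_iw_i$ of inner vertices. Then $|I|$ is bounded by a constant depending only on $\cal C$.}
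Assume that $|I|\geq3$. Among the vertices of $T^{30}$ and $T^{n-30}$ with the colour of the $y_i$, one is complete and one is anti-complete to the $x_i$. With two matching edges they induce $P_1+P_5$. Hence $H=P_1+P_2+P_3$. Note that $w_i$ is the only common neighbour of $x_i$ and $y_i$: every common neighbour lies in $M$ and has the third colour, so two would give a diamond.

We show that a vertex $v$ outside these triangles distinguishes neither $\{x_i\mid i\in I\}$ nor $\{y_i\mid i\in I\}$. By Claim~2, we may assume that $v\in M$. Suppose $v$ has the colour of the $y_i$ and is adjacent to $x_1$ but not to $x_2$. Then $\{y_3,x_2,y_2,y_1,x_1,v\}$ induces $H$. The colour of the $x_i$ is symmetric. If $v$ has the third colour, then by Claim~3 it is adjacent to $x_i$ or $y_j$ whenever $i\neq j$, and it is never adjacent to both $x_i$ and $y_i$. So it is complete to one of the two sets and anti-complete to the other.

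If $I$ is large, we may pass to a large subset on which the $w_i$ are all equal or all distinct. In the first case, the vertices of the matching form a set of cut-rank at most $2$. In the second case, by the argument just given, each $w_i$ is anti-complete to $\{x_j\mid j\neq i\}$ or to $\{y_j\mid j\neq i\}$. After discarding at most half of $I$, we may assume by symmetry that the latter always holds. Then the edges $w_iy_i$ also form an induced matching. Applying the previous paragraph to both matchings, we see that the union of the triangles has cut-rank at most $3$. In both cases the set lies in $M$, so its complement is large. Robustness now proves the claim.

\clm{5}{For $p\in\{2N,3N\}$, the set $M\setminus T^p$ has a partition $(L_p,R_p)$ such that the rank between $L_p$ and $R_p$ is bounded by a constant depending only on $\cal C$. The vertices of position at most $p-20$ lie in $L_p$, and those of position at least $p+20$ lie in $R_p$.}
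Write $t_c=t^p_c$. A vertex of $M\setminus T^p$ with colour $c$ is {\em left} if it is adjacent to $t_{c+1}$, {\em right} if it is adjacent to $t_{c-1}$, and {\em neutral} otherwise. As $G$ is diamond-free, no vertex is both left and right. Let $L_p$ consist of the left vertices and, for each $c$, the neutral vertices of colour $c$ that have a left neighbour of colour $c+1$. Let $R_p$ consist of the rest. The statement about positions follows from Claim~1.

Suppose that $x$ has colour $c$ and is not right, while $y$ has colour $c+1$ and is not left. Neither is adjacent to $t_{c+2}$, so $x$ is adjacent to $y$ by Claim~3. Thus colour $c$ in $L_p$ is complete to colour $c+1$ in $R_p$. Also, any two neutral vertices of different colours are adjacent.

It remains to consider edges $yx$, where $y\in L_p$ has colour $c+1$, $x\in R_p$ has colour $c$, and not both are neutral. By the definition of $L_p$, the vertex $x$ is right. If $y$ is left, then $w=t_{c+2}$ is adjacent to $y$ and to every right vertex of colour $c$. If $y$ is neutral, then by the previous paragraph the same holds for a left neighbour $w$ of $y$ with colour $c+2$. Claims~1 and~2 show that the positions of $x$, $y$ and $w$ are within 70 of $p$, so these vertices are inner. As $G$ is diamond-free, $y$ lies in only one such edge $yx$. For each $c$, these edges therefore form disjoint stars, whose number is bounded by Claim~4. This proves the claim.

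\medskip\noindent
Let $X=R_{2N}\cap L_{3N}$. All its vertices are inner, so Claims~2 and~5 bound $\rho(X)$ independently of $N$. Both $X$ and its complement contain at least $N$ vertices of $T_n$. This contradicts robustness.\qed
\end{proof}

\noindent{\bf Theorem~\ref{t-dia} (restated).}
{\it For $H\in\{P_1+P_5,P_1+P_2+P_3\}$, the class of $(\mathrm{diamond},H)$-free graphs has bounded clique-width.}

\begin{proof}
Otherwise, by Theorem~\ref{t-tool}, a robust subclass $\cal C$ admits a scheme $F$.

\medskip\noindent{\bf Case 1.} {\em Some letter, say $0$, is looped.}\\
In a diamond-free graph, a vertex with two neighbours in a clique is complete to it. Hence $F(0,b)=F(b,0)$ for all $b$, and $d_{-1}=d_0=0$. If $F(0,b)=1$, then $b$ is looped, as otherwise $0\,0\,b\,b$ is a diamond. If $F(0,2)=1$, then $2$ is looped, so $d_1=0$ and $0\,[012]$ is a diamond. Thus $F(0,2)=0$.

Suppose that $1$ is not looped. If $d_1\leq1$, take a single entry $2$ and give it one neighbour and two non-neighbours with letter $1$. Tie a $0$ to one of the non-neighbours. Adding an untied $0$ now gives $P_1+P_2+P_3$, while adding a $0$ tied to the neighbour gives $P_1+P_5$. If $d_1=2$, then $2$ is not looped. In this case $0\,0\,1\,1\,[12]$ is $P_1+P_2+P_3$, and $0\,[12]\,[12]\,[12]$ is the disjoint union of $P_1$ and a $6$-cycle, so it contains $P_1+P_5$.

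Hence $1$ is looped, and by induction and reversal so is every letter. The relation $F(a,b)=1$ is reflexive and symmetric. It is also transitive, as $a\,b\,b\,c$ is not a diamond. If $F(0,3)=0$, then $[01]\,[12]\,2\,3$ is $P_1+P_5$ and $0\,[01]\,2\,2\,3$ is $P_1+P_2+P_3$. Therefore $F(a,b)=1$ exactly when $a\equiv b\pmod3$.

Let $G\in\cal C$ contain $[1\,2\cdots 3n]$, with $n$ large. The residue classes form three cliques $K^0,K^1,K^2$. An outside vertex that is complete to none of them has at most three neighbours in the string. It is then anti-complete to a long segment. By periodicity this segment contains $[01]\,[12]\,2=P_5$ and $0\,[01]\,2\,2=P_2+P_3$, a contradiction.

The vertices complete to $K^i$ are pairwise adjacent, so $V(G)$ is covered by three cliques extending $K^0,K^1,K^2$. A vertex of the string has at most one neighbour in each of the two cliques not containing it. Unless it is an end of the string, these neighbours are its predecessor and its successor. Hence the middle third of the string has cut-rank at most $5$, which contradicts robustness.

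\medskip\noindent{\bf Case 2.} {\em No letter is looped.}\\
No line $u$ has value $1$ at consecutive letters, since two $u$-vertices and an edge would then form a diamond.

Suppose that $F$ is plain. Long paths contain $H$, so by Fact~1 and Lemma~\ref{l-plain}, the graphs in $\cal C$ contain $\widetilde P_{3n}$ for arbitrarily large $n$. By diamond-freeness, a vertex adjacent to both ends of an edge of $\widetilde P_{3n}$ has at most six neighbours in it. It is then anti-complete to seven consecutive vertices. These induce $P_7$, so we obtain $H$. Thus Lemma~\ref{l-path} applies, and contradicts robustness.

We may therefore assume that $F(1,3)=1$. Then $f_1=f_2=F(1,4)=0$. Also $F(2,4)=0$, as otherwise we could make $1\,2\,3\,4$ a diamond. If $g_2=0$, then $1\,[23]\,[23]\,2$ is $P_1+P_5$ and $2\,[23]\,[234]$ is $P_1+P_2+P_3$. Hence $g_2=1$, and by reversal $g_1=1$. Row $3$ now shows that $F(3,1)=0$. Thus $n$ successive copies of $[123]$ form $T_n$, with the letters $1,3,2$ as the colours $0,1,2$. This contradicts Lemma~\ref{l-triangles}.\qed
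\end{proof}

\section{The Proof of Theorem~\ref{t-gem}}\label{s-gem}

An {\em $n$-staircase} consists of a clique and $n$ further vertices whose neighbourhoods in the clique form a strictly increasing chain of non-empty proper subsets. We first show that a long staircase yields a cut of small rank. The cut in Claim~4 below is of the kind used in the canonical decomposition of bipartite graphs~\cite{FGV}.

\begin{lemma}\label{l-stair}
Let $\cal C$ be a robust class of $(\mathrm{gem},P_2+P_3)$-free graphs. Then, for some $n$, no graph in $\cal C$ has an $n$-staircase.
\end{lemma}

\begin{proof}
Suppose that $G\in\cal C$ has a sufficiently long staircase. Extend its clique to a maximal clique $Q$. For $v\notin Q$, let $N_v\subsetneq Q$ be the set of neighbours of $v$ in $Q$.

\clm{1}{Suppose that $N_u$ and $N_v$ are distinct and intersect. If $u$ and $v$ are adjacent, then $N_u\cup N_v=Q$. If they are not, then $N_u$ and $N_v$ are nested.}
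Take $q\in N_u\cap N_v$ and, by symmetry, $q_1\in N_u\setminus N_v$. In the first case, a vertex $q_2\in Q\setminus(N_u\cup N_v)$ would give the induced path $vuq_1q_2$. In the second case, a vertex $q_2\in N_v\setminus N_u$ would give the induced path $uq_1q_2v$. Either path forms a gem with $q$. This proves the claim. Note that its two conclusions exclude each other.

\medskip\noindent
Let $S_1\subsetneq\cdots\subsetneq S_n$ be a longest chain among the non-empty sets $N_v$ and their complements in $Q$. By Claim~1, the staircase gives such a chain, so $n$ is large. Put $S_0=\emptyset$ and $S_{n+1}=Q$, and call the sets $S_{j+1}\setminus S_j$ {\em steps}. For $1\leq i\leq n$, let
$$X_i=\{v\notin Q\mid N_v=S_i\},\qquad Y_i=\{v\notin Q\mid N_v=Q\setminus S_i\}.$$
The vertices of $X_i\cup Y_i$ have {\em index} $i$. Let $X=\bigcup X_i$, $Y=\bigcup Y_i$ and $B=X\cup Y$.

By Claim~1, no vertex $v\notin Q$ distinguishes both $S_i$ and $Q\setminus S_i$. Take the largest $j$ such that $v$ does not distinguish $S_j$. Then $v$ does not distinguish $Q\setminus S_{j+1}$. So $N_v$ or its complement either lies in a step, or lies between $S_j$ and $S_{j+1}$. Since our chain is longest, we conclude that if $v\notin Q\cup B$, then $N_v$ or its complement lies in a step.

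\clm{2}{Let $uv$ be an edge outside $Q$, and let $C=Q\setminus(N_u\cup N_v)$. Then there are at most eight indices $i$ such that $C$ meets both $S_i$ and $Q\setminus S_i$.}
Suppose there are nine, and choose a vertex of each index. Each chosen vertex distinguishes $C$, so it forms a $P_3$ with two vertices of $C$. It must therefore be adjacent to $u$ or $v$. By the pigeonhole principle, three of them, $w,w',w''$, are adjacent to the same vertex, say $u$, and satisfy $N_w\subsetneq N_{w'}\subsetneq N_{w''}$. By Claim~1, $w$ is non-adjacent to $w'$, and $N_u\cap N_{w''}=\emptyset$. Now $w,u,w'$, a vertex of $N_{w''}\setminus N_{w'}$ and a vertex of $C\setminus N_{w''}$ induce $P_2+P_3$, a contradiction.

\clm{3}{Let $20\leq i\leq n-20$. Then $X_i$ and $Y_i$ are independent. Moreover, if $uv$ is an edge outside $Q$ with $N_u\subseteq S_i$ and $N_v\cap S_i=\emptyset$, then $u,v\in B$.}
The first statement follows from Claim~2. If $u\notin B$, then $N_u$ lies in a step. The set $C$ of Claim~2 then contains all but at most one of the steps in $S_i$, which is impossible. The argument for $v$ is symmetric.

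\medskip\noindent
Let $p=\lfloor n/2\rfloor$.

\clm{4}{There is a set $B'\subseteq B$ that contains all vertices of index at most $p$ and none of index greater than $p+36$, such that the rank between $B'$ and $B\setminus B'$ is at most $1$.}
For $x\in X$ and $y\in Y$, draw an arc from $x$ to $y$ if they are adjacent, and from $y$ to $x$ otherwise. By Claim~2, an arc of the first kind raises the index by at most $9$. By Claim~1, an arc of the second kind does not raise it. Claim~1 also shows that edges within $X$ or within $Y$ only join vertices of equal index.

Let $B'$ be the set of vertices reachable from those of index at most $p$. Suppose that a shortest directed path from this initial set to some vertex has six vertices. Their indices lie in $[p-8,p+45]$, so by Claim~3 there are no edges among them within $X$ or within $Y$. Five consecutive ones have the form $y,x,y',x',y''$. As the path is shortest, the edges among these are $xy'$, $yx'$ and $x'y''$, giving $P_2+P_3$. So the indices in $B'$ are at most $p+36$. No arc leaves $B'$, so the edges between $B'$ and $B\setminus B'$ are precisely the pairs between $Y\cap B'$ and $X\setminus B'$. This proves the claim.

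\medskip\noindent
Write $S=S_p$ and $S'=Q\setminus S_p$. Let $D$ be the set of vertices with index in $[p,p+36]$, and let $U=\{v\notin Q\mid N_v=\emptyset\}$. Every vertex outside $Q\cup D\cup U$ distinguishes exactly one of $S$ and $S'$. Call it {\em left} or {\em right} accordingly.

Let $u\in U$. By Claim~3, every neighbour of $u$ is either left and complete to $S'$, or right and complete to $S$. Suppose that $u$ has a left neighbour $v$ and a right neighbour $v'$. These are adjacent by Claim~1. For $q\in N_v\cap N_{v'}$ and $q'\in Q\setminus N_{v'}$, the path $uv'qq'$ forms a gem with $v$. So $u$ has neighbours of at most one kind.

Let $Z$ consist of $S$, $B'$, the left vertices, and the vertices of $U$ with a left neighbour. Consider $u\in Z$ and $v\notin Z$. If one of them lies in $U$, they are non-adjacent. If both lie in $B$, Claim~4 applies. By Claims~1 and~3, the adjacency between a vertex of $D$ and a given vertex outside $B$ depends only on which of the 74 sets $X_i,Y_i$ contains the former.

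In every other case, $u$ is left or in $S$, $v$ is right or in $S'$, and they are not both in $B$. They are then adjacent if and only if $u$ is complete to $S'$ and $v$ is complete to $S$. This is clear if one of them lies in $Q$. Otherwise it follows from Claim~1 if $N_u$ meets $N_v$, and from Claim~3 if not.

Hence $\rho(Z)$ is bounded by an absolute constant. As $Z$ contains $S$ and avoids $S'$, this contradicts robustness.\qed
\end{proof}

\noindent{\bf Theorem~\ref{t-gem} (restated).}
{\it The class of $(\mathrm{gem},P_2+P_3)$-free graphs has bounded clique-width.}

\begin{proof}
Otherwise, by Theorem~\ref{t-tool}, a robust subclass admits a scheme $F$. If $a$ is looped and $F(a,b)\neq F(b,a)$, then the strings $a\,b\,a\,b\cdots$ give arbitrarily long staircases. So, by Lemma~\ref{l-stair}, the row and the column of a looped letter $a$ coincide. In particular, $d_{a-1},d_a\in\{0,2\}$. Adding one or two $u$-vertices to a string gives two further rules.
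\begin{enumerate}[(a)]
\item No line has value $1$ at all letters of a string containing $P_4$.
\item The line of a looped letter does not vanish at all letters of a string containing $P_3$.
\end{enumerate}

\clm{1}{If $0$ is looped and $d_0=0$, then $2$ is looped, $F(0,2)=1$, $F(0,3)=F(1,3)=0$ and $d_1=d_2=0$.}
Suppose $F(0,2)=0$. By~(b), all strings on the letters $1,2$ are $P_3$-free. So neither letter is looped and $d_1=0$. But then $0\,[01]\,[12]$ is $P_2+P_3$. Hence $F(0,2)=1$.

Whether or not $1$ is looped, $0\,[01]\,[01]\,1$ contains $P_4$. By~(a), $d_1=0$, and $F(0,3)$ and $F(1,3)$ are not both $1$. The letter $2$ is looped, since otherwise $0\,[012]\,2$ is a gem.

Denote the entries of $0\,[012]\,3$ by $z,v_0,v_1,v_2,v_3$. We may choose the adjacency of $v_2$ and $v_3$. If $F(0,3)=1$, make them non-adjacent; then $v_0$ dominates the induced path $v_1v_2zv_3$. If $F(1,3)=1$, make them adjacent; then $v_2$ dominates the induced path $zv_0v_1v_3$. Hence $F(0,3)=F(1,3)=0$. Finally, if $d_2=2$, then $[012]\,2\,3$ is a gem. This proves the claim.

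\clm{2}{No letter is looped.}
Suppose that $0$ is looped and $d_0=0$. Apply Claim~1 to the letter $0$, then to $2$, and then in reversed form to $4$. We obtain $d_0=\cdots=d_3=0$, $F(0,2)=F(2,4)=1$ and $F(0,3)=F(1,3)=F(1,4)=0$. Since $4$ is looped, $[34]\,4$ is $P_3$, so $F(0,4)=1$ by~(b). Now $[01234]$ is a gem.

Hence every looped letter $a$ has $d_{a-1}=d_a=2$. If $0$ is looped and $1$ is not, then $0\,[01]\,[01]$ is a gem. So if one letter is looped, then all are. In this case, if a line has $u(0)=0$ and $u(1)=1$, then $0\,1\,[01]$ together with a $u$-vertex is a gem. By shifting and reversal, all lines are constant. So $F$ is identically $1$, and $0\,[0123]$ is a gem. This proves the claim.

\medskip\noindent
If $d_a>0$, then some string on the letters $a,a+1$ is $P_4$. So~(a) gives the following rule.
\begin{enumerate}
\item[(c)] If $d_a>0$, then no line has value $1$ at both $a$ and $a+1$.
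\end{enumerate}

\clm{3}{$d_a=1$ for all $a$.}
We make two observations. First, if $d_2\neq1$, then $F(1,3)=1$, since otherwise $[123]\,[23]$ is $P_2+P_3$. By reversal, $F(2,4)=1$ as well. Second, if $F(1,3)=F(2,4)=1$, then $F(1,4)=0$. Otherwise take $1\,2\,[34]\,4$ and make the entry $2$ adjacent to the entry $1$ and non-adjacent to the entry $3$. This is a gem dominated by the entry $1$.

Now suppose that $d_2\neq1$. Then $F(1,3)=F(2,4)=1$ and $F(1,4)=0$. If $F(0,2)=1$, then $F(0,3)=0$ by the second observation. In $0\,1\,2\,3\,4$ we can then make the entry $2$ dominate the induced path $0,1,3,4$ or $4,0,1,3$, according as $F(0,4)$ is $0$ or $1$. Hence $F(0,2)=0$, and the first observation gives $d_1=1$. Applying~(c) to column $3$ gives $f_2=0$.

Take $1\,2\,2\,3\,4$ if $f_1=0$, and $2\,2\,1\,3\,4$ if $g_1=0$. Make the last two entries non-adjacent. The result is $P_2+P_3$, which proves the claim.

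\medskip\noindent
By Claim~3 and~(c), no line has value $1$ at consecutive letters. Suppose that $F(1,3)=1$. Then $f_1=f_2=0$, so $g_1=g_2=1$, and hence $F(3,1)=0$. But now $1\,2\,3\,1\,1$ is $P_2+P_3$. Therefore $F$ is plain. By Fact~1, Lemma~\ref{l-plain} and Fact~2, $[1\,2\cdots7]$ is $P_7$, which contains $P_2+P_3$. This contradiction completes the proof.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

We use the summary of earlier results in~\cite[Theorem~9 and Open Problem~1]{BBDJPP}, which updates the one in~\cite{BDJLPZ}. It states that the clique-width is bounded for every pair equivalent to one satisfying condition (i), (ii), (vi) or (vii) of Theorem~\ref{t-main}, or one of the following:
\begin{itemize}
\item $H_1\ssi\mathrm{paw}$ and $H_2\ssi K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+P_2+P_3$, $P_1+P_5$, $P_1+S_{1,1,2}$, $P_2+P_4$, $P_6$, $S_{1,1,3}$ or $S_{1,2,2}$;
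\item $H_1\ssi\mathrm{diamond}$ and $H_2\ssi P_1+2P_2$, $3P_1+P_2$ or $P_2+P_3$;
\item $H_1\ssi\mathrm{gem}$ and $H_2\ssi P_1+P_4$ or $P_5$.
\end{itemize}
For every other pair the clique-width is unbounded, unless the pair is equivalent to one of the five in Theorems~\ref{t-tri}--\ref{t-gem}.

The three conditions above imply (iii), (iv) and (v), respectively, and each of the five pairs satisfies one of (iii)--(v). This proves necessity. For sufficiency, it is enough to consider the maximal pairs in (iii)--(v). Each of them either appears above or is equivalent to a pair in Theorems~\ref{t-tri}--\ref{t-gem}.\qed

\end{document}
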